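\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ell}{\mathcal Ell}
\newcommand{\EC}{E\mathcal C}
\newcommand{\RG}{R\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
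\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\title{Torus-equivariant elliptic cohomology of flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the integral $T$-equivariant elliptic cohomology of irreducible flag manifolds of every Lie type, for tori $T$ of every rank. It is a projective module, and we give its rank in closed form. The same holds for a product of flag manifolds if $T$ acts with finite kernel on each factor, and without this hypothesis torsion can occur. The computation rests on a Lefschetz theorem for the elliptic cohomology scheme. For the circle we also compute Greenlees' rational theory on every finite complex. These results extend Barucco's rational computation for the circle acting on $\CP(V)$, and include the case of Grassmannians.
\end{abstract}

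\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $E$ be an elliptic curve and $T$ a torus of rank $r$. Equivariant elliptic cohomology attaches to a $T$-space a sheaf on $E_T\cong E^r$, and the cohomology groups of the space are assembled from the cohomology of this sheaf. Since $E_T$ is proper, a local description of the sheaf leaves a global problem to be solved.

Barucco solved this problem for projective spaces in \cite[Theorem 1.1]{Bar}, for the rational circle-equivariant theory $\EC_\T$ of Greenlees \cite{Gre}. If $V$ is a representation of the circle $\T$ whose weights $a_1,\dots,a_n$ are not all equal, he shows that the reduced cohomology of $\CP(V)$ vanishes in even degrees and has dimension $\sum_{i<j}(a_i-a_j)^2$ in odd degrees. He proposes Grassmannians as the next case. In this paper we enlarge the space, the group and the coefficients at once: we treat all irreducible flag manifolds, all tori, and the integral theory $R_T^*$ of Lurie and Gepner--Meier \cite{GM}.

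A \emph{flag manifold} is a space $X=G/L$, where $G$ is a simply connected compact Lie group and $L$ is the centraliser of a torus and contains no simple factor of $G$. It is a product of \emph{irreducible} flag manifolds, one for each simple factor. Let $T$ act through a homomorphism $T\to G/Z(G)$. After conjugation the image lies in the standard maximal torus, so each root $\alpha$ restricts to a character of $T$, which we view as a column vector in $\Z^r$. Index the Schubert cells by their centres $x$, let $\Phi(x)$ be the set of positive roots occurring in the cell $x$, and put
\begin{equation}\label{eq:d}
d=\sum_x\det\Bigl(\sum_{\alpha\in\Phi(x)}\alpha\,\alpha^t\Bigr),
\qquad
\varepsilon=\sum_{j\ge0}\binom{r+b}{r-1-2j},
\end{equation}
where $b$ is the second Betti number of $X$. The following is our main theorem.

\begin{theorem}\label{thm:main}
Let $R$ be an even, weakly periodic $E_\infty$-ring with an oriented elliptic curve. Let $T$ be a torus of rank $r\ge1$ acting on a flag manifold $X$, with finite kernel on each irreducible factor. Then $R_T^q(X)$ is a finitely generated projective $\pi_0R$-module, and
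\[
\rank R_T^q(X)=
\begin{cases}
\varepsilon & q-r\text{ odd},\\
\varepsilon+d & q-r\text{ even}.
\end{cases}
\]
\end{theorem}

No prime is inverted. When $X$ is irreducible the hypothesis costs nothing, since a subtorus acting trivially only contributes an exterior algebra (Remark \ref{rem:kernel}). For Grassmannians the sum over cells can be evaluated.

\begin{corollary}\label{cor:gr}
Let $V$ be a representation of $T$ whose weights $a_1,\dots,a_n\in\Z^r$ affinely span $\mathbb R^r$, where $r\geq 1$, and let $0<k<n$. Then $R_T^q(\Gr_k(V))$ is projective of rank $2^r-1$ if $q-r$ is odd, and of rank $2^r-1+d$ if $q-r$ is even, where
\begin{gather*}
d=\Delta(V)\sum_{j\ge1}j^{r-1}\binom{k-1}{j-1}\binom{n-k-1}{j-1},\\
\Delta(V)=\sum_{i_0<\dots<i_r}\det(a_{i_1}-a_{i_0},\dots,a_{i_r}-a_{i_0})^2 .
\end{gather*}
\end{corollary}

For reducible $X$ one might hope that projectivity holds for every action. This is false.

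\begin{proposition}\label{prop:torsion}
For every prime $p$ there is an action of a rank $4$ torus $T$ on $X=\CP^2\times\CP^2$, with finite kernel, such that $R_T^0(X)$ has $p$-torsion whenever $R$ is an \'etale chart of the moduli stack of elliptic curves on which $p$ is not invertible.
\end{proposition}

For the circle, and rationally, we can treat every space. Write $HP^q=\bigoplus_jH^{q+2j}(-;\C)$, and let $J_2(m)$ be the number of points of exact order $m$ on a complex elliptic curve.

\begin{theorem}\label{thm:circle}
For Greenlees' theory of a complex elliptic curve $\mathcal C$ and every finite $\T$-complex $X$,
\[
\EC_\T^q(X)\cong HP^q(X/\T)\oplus HP^{q-1}(X^\T)\oplus\bigoplus_{m\ge2}HP^q(X^{C_m}/\T,X^\T)^{\oplus J_2(m)} .
\]
If $X$ is a flag manifold and $\T$ acts nontrivially on each irreducible factor, the reduced cohomology is $0$ in even degrees and $\C^d$ in odd degrees. For $X=\Gr_k(V)$ we have
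\[
d=\binom{n-2}{k-1}\sum_{i<j}(a_i-a_j)^2 .
\]
\end{theorem}

The case $k=1$ is part (2) of Barucco's theorem, and part (1) is the first formula for a trivial action. In rank at least two our results concern the Gepner--Meier theory only, and we do not compare it with the algebraic model of \cite{Bar2}.

\subsection{Earlier computations}
Over $\C$, the description of the elliptic cohomology sheaf of a flag manifold by fibre products goes back to Ginzburg--Kapranov--Vasserot \cite{GKV}; see Ganter \cite{Gan}, and Felder--Rim\'anyi--Varchenko \cite{FRV} for Grassmannians. Its description by congruences between fixed points is of the kind developed in \cite{HHH}. Scherotzke--Sibilla \cite{SS} study the sheaf for toric varieties, and Berest--Ramadoss \cite{BR} compute twisted global sections for quasi-flag manifolds. Integrally, Gepner--Meier \cite{GM} compute the cohomology of a point for all tori, and there are computations for representation spheres and cyclic groups in \cite{LY,LTY}. To our knowledge the higher sheaf cohomology of flag manifolds, and hence the groups $R_T^*(X)$, have not been determined beyond projective spaces.

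\subsection{The method of this paper}
Barucco writes $\CP(V)$ as the quotient of a sphere by a circle, which turns his problem into one about a divisor on $E\times E$. In the same way we write $X$ as the quotient of $G/[L,L]$ by a torus of rank $b$. The result is a scheme $Y$, finite and flat over $E_T$, with a map to an abelian scheme $E_K$ of relative dimension $r+b$. In general $Y$ is not a divisor, but it behaves like an intersection of ample ones.

\begin{theorem}\label{thm:lef}
Under the hypotheses of Theorem \ref{thm:main}, on each geometric fibre the map
\[
H^i(E_K,\cO)\longrightarrow H^i(Y,\cO)
\]
is bijective for $i<r$ and injective for $i=r$.
\end{theorem}

Only $H^r$ remains, and it is determined by an Euler characteristic. To prove Theorem \ref{thm:lef} we express $Y$ as a fibre product over Looijenga's weighted projective stack, using the integral form of Looijenga's theorem due to Davis \cite{Dav}. We then adapt Deligne's device, familiar from the connectedness theorem \cite{FL}, of replacing the diagonal of a projective space by a linear section of a join.

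\subsection{Outline of the paper}
Section \ref{sec:comp} contains the computations, assuming Theorem \ref{thm:lef} and the fibre product description. Section \ref{sec:circle} treats the circle. Section \ref{sec:model} builds the fibre product, and Section \ref{sec:lef} proves Theorem \ref{thm:lef}. These last two sections use from Section \ref{sec:comp} only Lemma \ref{lem:filt} and the construction of $Y$. The Appendix lists the properties of equivariant elliptic cohomology that we need.

\subsection{Notation and Conventions}
Cohomology is unreduced unless marked with a tilde, and $\pi_0R$ is noetherian. For a torus $T$ with character group $T^*$ we put $E_T=\Hom(T^*,E)$, so a character is a map $E_T\to E$. The identity section of $E$ is $e$. We write $\Ell_T(X)$ for the sheaf-valued theory and $\cE_T(X)=\pi_0\Ell_T(X)$. A sheaf of spectra is \emph{even} if its odd homotopy sheaves vanish.

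Theorem \ref{thm:lef} and the statements on ranks reduce to the case where $R$ is a chart (see the Appendix). Except in Section \ref{sec:circle} we therefore work over a connected affine scheme $U=\Spec\pi_0R$, \'etale over the moduli stack of elliptic curves. Note that $U$ is smooth over $\Z$.

The maximal torus of $G$ is $T_G$, its rank is $\ell$, and $A=E_{T_G}$. The Weyl groups of $G$ and $L$ are $W$ and $W_L$. We put $L'=[L,L]$ and $S=L/L'$. The group $L'$ is simply connected and $S$ is a torus of rank $b$.

A vector bundle on an abelian variety is \emph{seminegative} if it is an iterated extension of duals of nef line bundles. This class is closed under pullbacks and tensor products. By Mumford's vanishing theorem \cite[\S16]{Mum} and Serre duality, if $\cG$ is seminegative on $B$ and $\Theta$ is ample, then
\begin{equation}\label{eq:van}
H^i(B,\cG\otimes\Theta^{-1})=0\qquad\text{for }i<\dim B .
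\end{equation}

\section{Elliptic cohomology of flag manifolds}\label{sec:comp}

\subsection{The Schubert filtration}
Realise $X$ as the coadjoint orbit of a point $\lambda$ fixed by $T_G$, so that $X^{T_G}=W\lambda$. For a generic dominant $\xi$, the height $x\mapsto\langle x,\xi\rangle$ is an invariant Morse function with critical set $W\lambda$ and distinct critical values. The negative space at $x$ is the sum of the root spaces for
\[
\Phi(x)=\{\alpha>0:\langle x,\alpha^\vee\rangle>0\}.
\]
For $\alpha\in\Phi(x)$ the point $s_\alpha x$ lies below $x$.

\begin{lemma}\label{lem:filt}
The sheaf $\Ell_T(X)$ is even, and $\cE_T(X)$ is a vector bundle with a filtration whose quotients are the line bundles $\bigotimes_{\alpha\in\Phi(x)}\alpha^*\cO(-e)$. On each geometric fibre it is seminegative and has Euler characteristic $(-1)^rd$.
\end{lemma}

\begin{proof}
By equivariant Morse theory \cite{Was}, passing the level of $x$ attaches a disc in the negative space at $x$. By \eqref{eq:thom} the corresponding representation sphere has even cohomology, given by the stated line bundle. The long exact sequences therefore break into short ones, and we obtain the filtration. Each $\alpha^*\cO(e)$ is nef.

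The intersection number of $\alpha_1^*\cO(e),\dots,\alpha_r^*\cO(e)$ is the degree of $(\alpha_1,\dots,\alpha_r)\colon E^r\to E^r$, namely $\det(\alpha_1,\dots,\alpha_r)^2$. By Riemann--Roch and the Cauchy--Binet formula, for any finite family of characters
\begin{equation}\label{eq:rr}
\chi\Bigl(\bigotimes_j\alpha_j^*\cO(-e)\Bigr)=(-1)^r\det\Bigl(\sum_j\alpha_j\alpha_j^t\Bigr).
\end{equation}
Summing over $x$ gives $(-1)^rd$.
\end{proof}

\subsection{The scheme $Y$}\label{sub:Y}
The homomorphism $T\to T_G/Z(G)$ need not lift to $T_G$. Let $\wt T$ be the identity component of $T\times_{T_G/Z(G)}T_G$, and let $Z\subseteq Z(G)$ be the kernel of the isogeny $\wt T\to T$. The torus $\wt K=\wt T\times S$ acts on $\wt X=G/L'$ by
\[
(t,s)\cdot gL'=tgs^{-1}L' .
\]
The diagonal copy of $Z$ acts trivially, so the action descends to $K=\wt K/Z$, a torus of rank $r+b$. The subgroup $S\subseteq K$ acts freely, with $K/S=T$ and $\wt X/S=X$.

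By property (E4) of the Appendix, $\Ell_K(\wt X)$ pushes forward to $\Ell_T(X)$. The isotropy groups of $\wt X$ inject into $T$. Hence, by induction on cells, the homotopy sheaves of $\Ell_K(\wt X)$ are coherent with support finite over $E_T$. On such sheaves the pushforward is exact and faithful. Thus $\Ell_K(\wt X)$ is even, and
\[
Y:=\Spec_{E_K}\cE_K(\wt X)=\Spec_{E_T}\cE_T(X)
\]
is finite and flat over $E_T$. We denote its structure map by $c\colon Y\to E_K$. This is the map in Theorem \ref{thm:lef}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h^i$ be the dimension of $H^i(Y,\cO)$ on a geometric fibre. We have $h^i=0$ for $i>r$. Theorem \ref{thm:lef} gives $h^i=\binom{r+b}{i}$ for $i<r$, and Lemma \ref{lem:filt} gives $\sum(-1)^ih^i=(-1)^rd$. So the $h^i$ do not depend on the fibre, and
\[
\sum_{i\not\equiv r\ (2)}h^i=\varepsilon,\qquad\sum_{i\equiv r\ (2)}h^i=\varepsilon+d .
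\]
As $Y$ is proper and flat over the reduced scheme $U$, Grauert's theorem shows that $H^i(Y,\cO)$ is projective of rank $h^i$ and commutes with base change. In particular $H^i(E_K,\cO)\to H^i(Y,\cO)$ is an isomorphism over $U$ for $i<r$.

The groups $H^i(Y,\cO)$ form the $E_2$-page of the descent spectral sequence of $\Ell_K(\wt X)$, which converges to $R_T^*(X)$. It receives a map from the spectral sequence of $\Ell_K(\pt)$, which degenerates. Hence all classes with $i<r$ are permanent cycles. Those with $i=r$ are permanent cycles for reasons of degree. So $R_T^q(X)$ is an iterated extension of the projective modules $H^i(Y,\cO)$ with $i\equiv q$ modulo $2$.
\end{proof}

\begin{rem}\label{rem:kernel}
Let $X$ be irreducible and the action arbitrary. Write $T=T_1\times T_0$, where $T_0$ is the identity component of the kernel. By (E3),
\[
R_T^*(X)\cong R_{T_1}^*(X)\otimes_{R^*}R_{T_0}^*(\pt).
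\]
If $T_0$ has rank $s\geq1$, the last factor is projective of rank $2^{s-1}$ in each degree. The first factor is given by Theorem \ref{thm:main}, or is the nonequivariant cohomology of $X$ when $T_1=1$.
\end{rem}

\subsection{Grassmannians}

\begin{proof}[Proof of Corollary \ref{cor:gr}]
Here $b=1$, so $\varepsilon=2^r-1$ and it remains to find $d$. Both $d$ and $\Delta(V)$ are unchanged when $V$ is twisted by a character. Both are multiplied by the square of the degree when $T$ is replaced by a finite cover. We may thus assume that $\sum a_i=0$, so that $T$ maps to $G=SU(n)$. By Cauchy--Binet, $\Delta(V)=n\det(\sum a_ia_i^t)$.

We work on a geometric fibre of characteristic zero. Let $f\colon E_T\to|ne|=\mathbb P^{n-1}$ send $t$ to the divisor $\sum_i(a_i(t))$. By Proposition \ref{prop:model} and Remark \ref{rem:typeA}, $\cE_T(X)=f^*N$, where $N$ is the direct image of the structure sheaf of
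\[
\cP_L=\{(D,D')\in\Sym^kE\times\Sym^{n-k}E: D+D'\in|ne|\}.
\]
Since $f^*\cO(1)=\bigotimes a_i^*\cO(e)$, formula \eqref{eq:rr} gives
\begin{equation}\label{eq:chij}
\chi(f^*\cO(-j))=(-j)^r\Delta(V)/n .
\end{equation}

The sum map $\Sym^kE\to E$ is the projective bundle of a vector bundle of rank $k$, with $\cO(1)$ given by the divisor $\{D\ni e\}$. This vector bundle has degree $1$, because the divisor has self-intersection $1$. Now $\cP_L$ is a fibre product over $E$ of two such projective bundles, and the hyperplane class of $|ne|$ pulls back to $\cO(1)\boxtimes\cO(1)$. Riemann--Roch on $E$ gives, for $m\ge0$,
\[
\chi(N(m))=m\Bigl(\frac1k+\frac1{n-k}\Bigr)\binom{m+k-1}{m}\binom{m+n-k-1}{m}.
\]
Put $\nu_j=\binom{k-1}{j}\binom{n-k-1}{j}$. Euler's transformation of the hypergeometric series reads
\[
\sum_{m\geq 0}\binom{m+k-1}{m}\binom{m+n-k-1}{m}t^m=\frac{\sum_j\nu_jt^j}{(1-t)^{n-1}} .
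\]
Apply $t\,d/dt$ and use $j\nu_j+(n-j)\nu_{j-1}=k(n-k)\nu_{j-1}/j$. We obtain
\[
\sum_{m\geq 0}\chi(N(m))t^m=\frac1{(1-t)^n}\sum_{j\ge1}\frac nj\,\nu_{j-1}t^j .
\]
A class in $K_0(\mathbb P^{n-1})\otimes\Q$ is determined by its Hilbert polynomial, so $[N]=\sum_{j\ge1}\frac nj\nu_{j-1}[\cO(-j)]$. By Lemma \ref{lem:filt} and \eqref{eq:chij}, $d=\Delta(V)\sum_{j\geq1}j^{r-1}\nu_{j-1}$.
\end{proof}

\subsection{A product with torsion}

\begin{proof}[Proof of Proposition \ref{prop:torsion}]
Let $t_1,\dots,t_4$ be a basis of $T^*$, and let $X=\CP(V_1)\times\CP(V_2)$, where the weights are
\[
V_1:\ 0,\ t_1,\ t_2,\qquad\qquad V_2:\ 0,\ t_1+pt_3,\ t_2+pt_4 .
\]
Let $K=T\times\T^2$, with additional characters $y_1,y_2$, act on $S(V_1\otimes y_1)\times S(V_2\otimes y_2)$. By \eqref{eq:thom}, (E3) and (E4), the descent spectral sequence for $R_T^*(X)$ has $E_2$-page $H^*(Y,\cO)$ with $Y=D_1\cap D_2\subset E_K$. Here $D_j$ is the sum of the kernels of the three weights of $V_j\otimes y_j$. Let $I$ be the ideal sheaf of $Y$.

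Over a geometric point $\Spec\F$, identify $H^*(E_K,\cO)$ with $\Lambda^*(K^*\otimes\F)$. The six weights are independent over $\Q$, so $D_1+D_2$ is ample. The Koszul resolution of $I$ and \eqref{eq:van} then give
\[
H^i(I)=H^i(\cO(-D_1))\oplus H^i(\cO(-D_2))\qquad(i\le4).
\]
The three weights of $V_j\otimes y_j$ extend to a basis of $K^*$, and $H^1(E,\cO(-e))\to H^1(E,\cO)$ is an isomorphism. By the K\"unneth formula $H^*(\cO(-D_j))$ therefore embeds in $\Lambda^*(K^*\otimes\F)$ as the ideal generated by $v_j$, where
\[
v_1=y_1\wedge t_1\wedge t_2,\qquad v_2=y_2\wedge(t_1+pt_3)\wedge(t_2+pt_4).
\]
These two forms are linearly independent in every characteristic. In degree $4$ the two ideals meet trivially if $p\ne0$ in $\F$, and in the line spanned by $y_1\wedge y_2\wedge t_1\wedge t_2$ if $p=0$ in $\F$. Hence $(h^0,h^1,h^2)=(1,6,15)$ on all fibres, while $h^3$ is $19$ in characteristic $p$ and $18$ otherwise. The Euler characteristic is constant, so $h^4$ also jumps in characteristic $p$.

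The top cohomology $H^4(Y,\cO)$ commutes with base change. Localising at a generic point of the divisor $p=0$ of $U$, we see that it has $p$-torsion. The only differential that can hit it is $d_3$, from $H^1(Y,\cO)$. The perfect complex $\RG(E_K,I)$ has fibres in degrees $\ge3$, so $H^1(Y,\cO)$ comes from $E_K$ and consists of permanent cycles. Thus $H^4(Y,\cO)$ embeds in $R_T^0(X)$.
\end{proof}

\section{The circle case}\label{sec:circle}

We prove the first formula of Theorem \ref{thm:circle} for a class of theories that contains both Greenlees' theory and that of Gepner--Meier. The construction of the map $\mathrm{ch}$ below is modelled on L\"uck's equivariant Chern character \cite{Luc}.

\begin{proposition}\label{prop:circle}
Let $\F$ be a field of characteristic zero, and let $h$ be a $2$-periodic $\F$-linear cohomology theory represented by a genuine $\T$-spectrum. Suppose that
\begin{enumerate}
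\item $h^0(\pt)$ and $h^1(\pt)$ are one-dimensional, and $h^0(\pt)\to h^0(\T)$ is an isomorphism;
\item $h^1(\T/C_n)=0$ and $\dim h^0(\T/C_n)=n^2$ for all $n\geq 1$.
\end{enumerate}
Then for every finite $\T$-complex $X$ the group $h^q(X)$ is given by the first formula of Theorem \ref{thm:circle}, with $\F$ in place of $\C$.
\end{proposition}

\begin{proof}
Write $H^*$ for rational cohomology. This is rational stable cohomotopy, so there are natural products $H^*(X/\T,X'/\T)\otimes h^*(X)\to h^*(X,X')$, compatible with connecting maps.

Let $M_m^*$ be the quotient of $h^*(\T/C_m)$ by the transfers from proper subgroups of $C_m$. Conjugations act trivially because $\T$ is connected. By the splitting of rational Mackey functors \cite[Appendix A]{GrM}, restriction gives an isomorphism
\begin{equation}\label{eq:mackey}
h^*(\T/C_n)\cong\bigoplus_{m\mid n}M_m^* .
\end{equation}
By (2) and M\"obius inversion, $M_m^*$ is even and $\dim M_m^0=J_2(m)$.

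Let $F_m$ be the universal free $\T/C_m$-space. The Atiyah--Hirzebruch spectral sequence for $h^*(F_m)$ lies in even degrees. So $h^*(F_m)$ is even, and $h^*(F_m)\to h^*(\T/C_m)$ has a periodic linear section $\sigma_m$. Fix generators $u\in h^0(\pt)$ and $\eta\in h^1(\pt)$, and choose $\sigma_1$ with $\sigma_1(u|_\T)=u|_{F_1}$.

Let $Q$ be a finite based $\T$-complex with $Q^\T=*$. The natural map
\[
\wt H^*(Q^{C_m}/\T)\otimes h^*(\T/C_m)\longrightarrow\wt h^*(F_{m+}\wedge Q^{C_m}),\qquad y\otimes v\mapsto y\cdot\sigma_m(v),
\]
is an isomorphism. Indeed, it suffices to take $Q=(\T/C_n)_+$. Both sides vanish if $m\nmid n$. If $m\mid n$, then $F_m\times\T/C_n$ is a free $\T/C_m$-space with rationally acyclic quotient $B(C_n/C_m)$, and both sides are $h^*(\T/C_m)$. Restricting to $F_{m+}\wedge Q^{C_m}$, inverting this isomorphism and projecting to $M_m^*$, we get a natural map
\[
\mathrm{ch}\colon\wt h^*(Q)\longrightarrow\bigoplus_{m\ge1}\wt H^*(Q^{C_m}/\T)\otimes M_m^* .
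\]
On orbits it is \eqref{eq:mackey}, so it is always an isomorphism. For $y\in\wt H^*(Q/\T)$ we have $\mathrm{ch}(y\eta)=0$, since $\eta$ restricts to zero on each $F_m$. The $m=1$ component of $\mathrm{ch}(yu)$ is $y\otimes u|_\T$. Thus $y\eta=0$, and the classes $yu$ span, over $\F$ and the periodicity, a copy of $\wt{HP}{}^*(Q/\T)$ complementary to the summands with $m\ge2$.

Take $Q=X/X^\T$, and let $\delta_0$ be the connecting map of the pair $(X/\T,X^\T)$ in $HP^*$. We have
\[
h^*(X^\T)=HP^*(X^\T)u\oplus HP^{*-1}(X^\T)\eta ,
\]
and the connecting map of $(X,X^\T)$ sends $au+a'\eta$ to $\delta_0(a)u$. Its kernel is $\ker\delta_0\oplus HP^{*-1}(X^\T)$. Its cokernel is the sum of $\operatorname{coker}\delta_0$ and the summands with $m\ge2$. The kernel and cokernel of $\delta_0$ together make up $HP^*(X/\T)$, which proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
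Let $z$ be the standard character of $\T$. By \cite[Theorem 1.1]{Gre}, for $q=0,1$ the reduced groups of $S^0$ and $S^{z^n}$ in Greenlees' theory are $H^q(\mathcal C,\cO)$ and $H^q(\mathcal C,\cO(-\mathcal C[n]))$. The inclusion of spheres induces the inclusion of sheaves. The cofibre sequence $(\T/C_n)_+\to S^0\to S^{z^n}$ then gives (1) and (2), and the first formula follows.

By (E1), conditions (1) and (2) also hold for $R_\T^*$ when $R$ is the localisation of a chart at its generic point. The two theories therefore have the same dimensions on every finite $\T$-complex. Theorem \ref{thm:main} with $r=1$ gives dimension $1$ in even degrees and $1+d$ in odd degrees. A fixed base point accounts for one dimension in each degree. The value of $d$ for Grassmannians follows from Corollary \ref{cor:gr} and Vandermonde's identity.
\end{proof}

\section{Building the fibre product}\label{sec:model}

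In this section $G$ is simple and $T=T_G$. For a root $\alpha$, let $I_\alpha\subset\cO_A$ be the ideal of the divisor $\ker\alpha$. Two distinct positive roots are linearly independent, so their kernels have no common component.

\subsection{Restriction to fixed points}
The following is the usual congruence description, as in \cite{HHH}.

\begin{lemma}\label{lem:gkm}
Restriction to $W\lambda$ identifies $\cE_{T_G}(X)$ with
\[
M_L=\Bigl\{(f_x)\in\prod_{x\in W\lambda}\cO_A: f_x-f_{s_\alpha x}\in I_\alpha\text{ for all }x,\alpha\Bigr\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:thom}, restriction to $x$ embeds the quotient indexed by $x$ in Lemma \ref{lem:filt} as the ideal $\prod_{\alpha\in\Phi(x)}I_\alpha$. So restriction to $W\lambda$ is injective. If $x\neq s_\alpha x$, these two points are the poles of an invariant sphere $S^{\alpha}$, so the image lies in $M_L$.

Conversely, let $f$ be a local section of $M_L$ that vanishes at all fixed points below $x$. Then $f_x$ lies in $I_\alpha$ for each $\alpha\in\Phi(x)$. Since $A$ is regular and the divisors have no common component, $f_x$ lies in the product of these ideals. So there is a local section of $\cE_{T_G}(X)$ that agrees with $f$ at $x$ and below. Subtract it and continue upwards.
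\end{proof}

\subsection{The weighted projective stack}
We use the following result. Over $\C$ it is due to Looijenga \cite{Loo} and Bernstein--Schwarzman \cite{BS}.

\begin{theorem}[Davis \cite{Dav}]\label{thm:davis}
Let $G$ be simple and simply connected, and let $E$ be an elliptic curve over a connected regular base $U$. There is a relatively ample $W$-linearised line bundle $\Theta$ on $A$ such that:
\begin{enumerate}
\item each reflection $s_\alpha$ acts trivially on $\Theta|_{\ker\alpha}$;
\item locally on $U$, the algebra $\bigoplus_{m\ge0}H^0(A,\Theta^m)^W$ is polynomial on homogeneous generators $\theta_0,\dots,\theta_\ell$ of positive degrees $g_0,\dots,g_\ell$.
\end{enumerate}
\end{theorem}

Here $\Theta$ is the good linearised bundle $\Theta_Y$ of \cite[\S3]{Dav}. The Friedman--Morgan section theorem of \cite[\S4]{Dav} shows that the spectrum of the invariants is an affine space bundle. Statement (2) follows by lifting a homogeneous basis of the conormal module of the vertex.

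Shrink $U$ so that the $\theta_j$ exist. Let $C=\Spec_A\bigoplus_{m\in\Z}\Theta^m$ be the cone over $A$ without its vertex. Then $P=C/W$ is the complement of the zero section in $\mathbb A^{\ell+1}_U$. The map $C\to P$ is a finite surjection of regular schemes, hence flat. Dividing by $\Gm$, we obtain a finite faithfully flat map
\[
\pi\colon A\longrightarrow\cP:=[P/\Gm],\qquad\pi^*\cO(1)=\Theta .
\]
Put
\[
N=(\pi_*\cO_A)^{W_L},\qquad\cP_L=\Spec_\cP N=[(C/W_L)/\Gm].
\]
The homomorphism $T_G\to S$ induces a $W_L$-invariant map $\rho\colon A\to E_S$. We also write $\rho$ for the induced map $\cP_L\to E_S$.

\begin{proposition}\label{prop:model}
There is an isomorphism of algebras $\cE_{T_G}(X)\cong\pi^*N$. In particular $N$ is a vector bundle and $Y\cong A\times_\cP\cP_L$. Under this isomorphism $c\colon Y\to A\times E_S$ is $(\mathrm{pr}_1,\rho\circ\mathrm{pr}_2)$.
\end{proposition}

\begin{proof}
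Suppose first that $L=T_G$. The maps $C\to C\times_PC$, $y\mapsto(y,w^{-1}y)$, give a $\Gm$-equivariant map of $\cO_C$-algebras $\cO_{C\times_PC}\to\prod_{w\in W}\cO_C$. It is generically an isomorphism and its source is locally free, so it is injective. We claim that its image is the pullback of $M_{T_G}$. Both sheaves are locally free on the regular scheme $C$, so it is enough to compare them at a point $y$ of codimension one.

The fixed scheme of $w$ in $A$ is flat over $U$, of codimension $\rank(w-1)$. So only reflections can lie in the inertia group of $y$. The fixed scheme of $s_\alpha$ is $\ker\alpha$, because $\alpha^\vee$ is primitive in the coroot lattice. If $y$ lies over no $\ker\alpha$, then $C\to P$ is \'etale at $y$, and both sheaves equal $\prod_w\cO_C$ there.

Otherwise $y$ lies over $\ker\alpha$ for a unique positive root $\alpha$. It has characteristic zero, and $\ker\alpha$ is reduced there. By Theorem \ref{thm:davis}(1) the inertia group is $\{1,s_\alpha\}$. Let $O$ be the strict henselisation of $\cO_{C,y}$, and $O'$ its ring of $s_\alpha$-invariants. Then $O=O'\oplus O't$ for a uniformiser $t$ with $s_\alpha t=-t$, and
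\[
O\otimes_{O'}O=\{(f,g)\in O\times O:f\equiv g\bmod t\}.
\]
The algebra $O\otimes_{\cO_P}\cO_C$ is a product of copies of this ring, one for each pair $\{w,s_\alpha w\}$. This is the defining condition of $M_{T_G}$ at $y$, and the claim follows.

For general $L$, take $W_L$-invariants in the second factor. This commutes with the flat pullback $\pi^*$. It replaces $M_{T_G}$ by the tuples that are constant on the cosets $wW_L$, which form $M_L$. Lemma \ref{lem:gkm} now gives the isomorphism, and $N$ is locally free by faithfully flat descent.

Finally, the preimage in $\wt X$ of the fixed point $w\lambda$ is an orbit of $T_G\times S$. Its stabiliser is the graph of the map $T_G\to S$ given by $t\mapsto w^{-1}tw$ modulo $L'$. So $c$ restricts on the corresponding copy of $A$ to $a\mapsto(a,\rho(w^{-1}a))$, and the same is true of $(\mathrm{pr}_1,\rho\circ\mathrm{pr}_2)$. By Lemma \ref{lem:gkm} these copies of $A$ are jointly schematically dense in $Y$, so the two maps agree.
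\end{proof}

\begin{rem}\label{rem:typeA}
Only the two stated properties of $\Theta$ were used. For $G=SU(n)$ we have $A/W=|ne|$, and we may take $\Theta$ to be the pullback of $\cO(1)$. Then $\cP=|ne|$ and $\cP_L=A/W_L$. In general the stack $\cP$ has nontrivial stabilisers, and we must not pass to its coarse space.
\end{rem}

\subsection{Cohomology of $N$}

\begin{lemma}\label{lem:N}
On each geometric fibre over $U$:
\begin{enumerate}
\item $\rho^*\colon\RG(E_S,\cO)\to\RG(\cP,N)$ is a quasi-isomorphism;
\item $H^i(\cP,N(-m))=0$ for $i<\ell$ and $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both sides commute with derived base change, so we may work over $U$. Taking $\Gm$-invariants is exact, so $\RG(\cP,N)=\RG(A/W_L,\cO)$. It suffices to show that the derived direct image of $\cO$ along $A/W_L\to E_S$ is $\cO$.

We check this after base change along the isogeny $E_{Z_0}\to E_S$, where $Z_0$ is the identity component of the centre of $L$. With $T'=T_G\cap L'$ we have $A\times_{E_S}E_{Z_0}\cong E_{T'}\times_UE_{Z_0}$, and $W_L$ acts only on the first factor. Quotients by finite groups commute with flat base change, so our map becomes the projection
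\[
(E_{T'}/W_L)\times_UE_{Z_0}\longrightarrow E_{Z_0}.
\]
Apply Theorem \ref{thm:davis} to the simple factors of the simply connected group $L'$. Each gives a quotient which, locally on $U$, is $\Proj$ of a weighted polynomial ring. These quotients are flat over $U$, so $E_{T'}/W_L$ is their product. Each has $\RG(\cO)=\cO_U$, and the claim follows.

(2) Put $N_0=\pi_*\cO_A$. Since $\pi$ is faithfully flat, $N(-m)$ has a right resolution by the sheaves $N(-m)\otimes N_0^{\otimes(j+1)}$, $j\ge0$. Their cohomology is
\[
H^*\bigl(A,\ \pi^*N\otimes(\pi^*N_0)^{\otimes j}\otimes\Theta^{-m}\bigr).
\]
By Proposition \ref{prop:model} and Lemma \ref{lem:filt}, applied to $G/L$ and to $G/T_G$, the bundles $\pi^*N$ and $\pi^*N_0$ are seminegative. By \eqref{eq:van} these groups vanish below degree $\ell$, and hence so does the cohomology of $N(-m)$.
\end{proof}

\section{Proving the Lefschetz theorem}\label{sec:lef}

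We now work over an algebraically closed field. Call a map of complexes \emph{$r$-Lefschetz} if its cone has no cohomology in degrees $<r$. Equivalently, it is bijective on $H^i$ for $i<r$ and injective on $H^r$. Such maps are closed under composition, and under tensoring with a complex whose cohomology lies in degrees $\ge0$.

\begin{proposition}\label{prop:join}
Let $\cP$ be a weighted projective stack of dimension $\ell$, and let $N$ be a vector bundle on $\cP$ with $H^i(\cP,N(-m))=0$ for $i<\ell$ and $m\geq 1$. Let $B$ be an abelian variety of dimension $r$, let $f\colon B\to\cP$ be a morphism with $\Theta_B=f^*\cO(1)$ ample, and let $\cG$ be a seminegative bundle on $B$. Then
\[
\RG(B,\cG)\otimes\RG(\cP,N)\longrightarrow\RG(B,\cG\otimes f^*N)
\]
is $r$-Lefschetz.
\end{proposition}

\begin{proof}
Write $\cP=[P/\Gm]$, with coordinates $\theta_0,\dots,\theta_\ell$ of degrees $g_0,\dots,g_\ell$. Consider the $\mathbb P^1$-bundle
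\[
\varpi\colon J=\Proj\Sym(\Theta_B\oplus\cO_\cP(1))\longrightarrow B\times\cP .
\]
It carries tautological maps $u\colon\Theta_B\to\cO_J(1)$ and $v\colon\cO_\cP(1)\to\cO_J(1)$ with no common zero. Define
\[
\sigma_j=u^{g_j}(f^*\theta_j)-v^{g_j}(\theta_j)\in H^0(J,\cO_J(g_j)),\qquad0\le j\le\ell .
\]
The $\theta_j$ have no common zero on $\cP$, so the $\sigma_j$ have no common zero where $u=0$ or $v=0$. The open set $uv\ne0$ is $[(C_B\times P)/\Gm]$, where $C_B=B\times_\cP P$. There the $\sigma_j$ form the regular sequence that cuts out the graph of $C_B\to P$. Hence the Koszul complex of the $\sigma_j$ resolves the structure sheaf of a copy of $B$, which maps to $B\times\cP$ by $(\mathrm{id},f)$.

Tensor this resolution with $\mathcal H=\varpi^*(\cG\boxtimes N)$. The term in degree $0$ has cohomology $\RG(B,\cG)\otimes\RG(\cP,N)$. So the cone of our map is the hypercohomology of the terms in degrees $-1,\dots,-(\ell+1)$. Each of these is a sum of sheaves $\mathcal H(-m)$ with $m\ge1$. Now
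\[
R\varpi_*\cO_J(-m)=\bigoplus_{\substack{m_1+m_2=m\\ m_1,m_2\ge1}}\bigl(\Theta_B^{-m_1}\boxtimes\cO_\cP(-m_2)\bigr)[-1].
\]
By \eqref{eq:van}, the hypothesis on $N$ and the K\"unneth formula, $\RG(J,\mathcal H(-m))$ lies in degrees $\ge r+\ell+1$. The cone therefore lies in degrees $\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lef}]
Let $X_1,\dots,X_s$ be the irreducible factors of $X$, and let $A_j,\cP_j,N_j,S_j$ be the objects attached to $X_j$ in Section \ref{sec:model}.

We first treat the torus $\wt T$ of Section \ref{sub:Y}, which maps to $T_G$. Put $B=E_{\wt T}$, and let $f_j\colon B\to A_j\to\cP_j$ be the composite. Since $T$ acts with finite kernel on $X_j$, the map $B\to A_j$ is finite, and $f_j^*\cO(1)$ is ample.

By (E2) and (E3), the scheme $\wt Y\to E_{\wt K}=B\times\prod E_{S_j}$ attached to $\wt T$ is obtained by base change from the product of the schemes in Proposition \ref{prop:model}. There are no higher Tor terms, because those schemes are flat over the $A_j$. By that proposition and Lemma \ref{lem:N}(1), the map $\RG(E_{\wt K},\cO)\to\RG(\wt Y,\cO)$ is the natural map
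\[
\RG(B,\cO)\otimes\bigotimes_j\RG(\cP_j,N_j)\longrightarrow\RG\Bigl(B,\bigotimes_jf_j^*N_j\Bigr).
\]
Factor it into $s$ maps by absorbing one $N_j$ at a time. The $j$th map is that of Proposition \ref{prop:join} with $\cG=\bigotimes_{i<j}f_i^*N_i$, tensored with $\bigotimes_{i>j}\RG(\cP_i,N_i)$. The bundle $\cG$ is seminegative by Lemma \ref{lem:filt}, and $N_j$ has the required vanishing by Lemma \ref{lem:N}(2). So the composite is $r$-Lefschetz.

It remains to descend to $T$. Let $\mathcal D$ be the cone of $\cO_{E_K}\to c_*\cO_Y$, and let $\phi\colon E_{\wt K}\to E_K$ be the isogeny. By (E2), $\wt Y$ is the pullback of $Y$ along $\phi$. We have thus shown that $\RG(E_{\wt K},\phi^*\mathcal D)$ lies in degrees $\ge r$. By faithfully flat descent, $\RG(E_K,\mathcal D)$ is the totalisation of a cosimplicial complex with terms
\[
\RG(E_{\wt K},\phi^*\mathcal D)\otimes\cO(\ker\phi)^{\otimes n},\qquad n\ge0 .
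\]
It therefore also lies in degrees $\ge r$. This argument applies equally when $\phi$ is inseparable.
\end{proof}

\appendix
\section{Equivariant elliptic cohomology}

Let $\mathbf E$ be an oriented spectral elliptic curve over $R$, with underlying curve $E$. For a compact abelian Lie group $H$ put $\mathbf E_H=\Hom(H^*,\mathbf E)$. Gepner and Meier \cite{GM} construct a contravariant functor $\Ell_T$ from finite $T$-complexes to quasi-coherent algebras on $\mathbf E_T$, and
\[
R_T^q(X)=\pi_{-q}\Gamma(\mathbf E_T,\Ell_T(X)).
\]
This theory is represented by a genuine $T$-spectrum. We use the following properties, for tori and finite complexes. The first is part of the construction. The other three are the Ginzburg--Kapranov--Vasserot axioms, established for this theory by Gepner--Linskens--Pol \cite{GLP}.

\begin{itemize}
\item[(E1)] $\Ell_T$ takes finite homotopy colimits to limits, and $\Ell_T(T/H)$ is the direct image of the structure sheaf of $\mathbf E_H$.
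\item[(E2)] For a homomorphism $T'\to T$, the pullback of $\Ell_T(X)$ to $\mathbf E_{T'}$ is $\Ell_{T'}(X)$.
\item[(E3)] $\Ell_{T\times T'}(X\times X')\simeq\Ell_T(X)\boxtimes\Ell_{T'}(X')$.
\item[(E4)] If $S\subseteq K$ acts freely on $X$, the direct image of $\Ell_K(X)$ on $\mathbf E_{K/S}$ is $\Ell_{K/S}(X/S)$.
\end{itemize}

By (E1) and the cofibre sequence $\T_+\to S^0\to S^z$, the reduced cohomology sheaf of $S^z$ is $\cO(-e)$. By (E2) and (E3), if $V$ has weights $\alpha_j$, then the reduced cohomology sheaf of $S^V$ is even, with
\begin{equation}\label{eq:thom}
\wt\cE_T(S^V)=\bigotimes_j\alpha_j^*\cO(-e).
\end{equation}
The inclusion $S^0\to S^V$ induces the canonical map from this line bundle to $\cO$.

\subsection*{Charts}
By Lurie's theorem \cite[\S7]{Lur}, oriented elliptic curves are classified by a spectral Deligne--Mumford stack with even, weakly periodic structure sheaf. Its underlying stack is the moduli stack of elliptic curves. A \emph{chart} is its ring of sections over a connected affine \'etale open $U$ on which $\pi_2$ is free. \'Etale locally on $R$, every oriented curve is pulled back from a chart.

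By (E1), both $\Ell_T(X)$ and its spectrum of global sections commute with extension of scalars. On homotopy this is an ordinary tensor product whenever the homotopy is flat. Projectivity and rank can be checked \'etale locally. It is therefore enough to prove Theorem \ref{thm:main} for charts, and these may be shrunk freely. The same holds for Theorem \ref{thm:lef}, since $Y$ is flat and commutes with base change.

\subsection*{The descent spectral sequence}
For a quasi-coherent sheaf $\mathcal F$ on $\mathbf E_T$ there is a natural spectral sequence
\[
H^i(E_T,\pi_j\mathcal F)\Longrightarrow\pi_{j-i}\Gamma(\mathbf E_T,\mathcal F),
\]
with finitely many columns. If $\mathcal F$ is even, only the odd differentials can be nonzero.

Over a chart the spectral sequence of the structure sheaf degenerates, as in the computation of $R_T^*(\pt)$ in \cite{GM}. Indeed, for the circle it has two columns, and the abutment is projective of rank one in each parity. For a torus of rank $n\geq 1$ the K\"unneth formula then gives an abutment of rank $2^{n-1}$ in each parity. The $E_2$-page is torsion-free and has the same rank, so all differentials vanish.

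\end{document}
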